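\documentclass[10pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\C{{\mathbb C}}
\def\T{{\mathbb T}}
\def\K{{\mathbb K}}
\def\bP{{\mathbb P}}
\def\bS{{\mathbb S}}
\def\X{{\mathcal X}}
\def\D{{\mathcal D}}
\def\G{{\mathcal G}}
\def\cO{{\mathcal O}}
\def\ft{{\mathfrak t}}
\def\g{{\mathsf g}}
\def\a{\alpha}
\def\l{\lambda}
\def\s{\sigma}
\def\t{\tau}
\def\wt{\widetilde}
\DeclareMathOperator{\Pf}{Pfaffian}

\begin{document}

\title{Quantum Cohomology of Weighted Orthogonal Grassmannians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A weighted orthogonal Grassmannian is the quotient of the cone of nonzero pure spinors by a one-parameter group with positive weights. We determine its orbifold quantum cohomology by generators and relations, and prove a Giambelli formula for the Schubert classes of all its twisted sectors. When every weight is $1$, these statements reduce to the theorem of Kresch and Tamvakis on $OG(n+1,2n+2)$. Their Pfaffian formula needs no correction in degrees below $3n$, whatever the weights, and this bound is sharp for every $n\geq 6$. The results follow from a theorem, valid in all Lie types, which says that the equivariant quantum ring of a weighted Grassmannian does not depend on the weights.
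\end{abstract}

\maketitle

\section{Introduction}

\noindent
Fix $n\geq 2$, and let $OG=OG(n+1,2n+2)$ be one of the two families of maximal isotropic subspaces of $\C^{2n+2}$. Kresch and Tamvakis \cite[Thm.\ 1]{KT} described $QH^*(OG)$ as a quotient of a ring of symmetric polynomials, and proved that each Schubert class in it is a Pfaffian of two-row classes. The variety $OG$ is the quotient of the cone $Y$ of nonzero pure spinors by the scalars. Dividing $Y$ by other one-parameter groups produces the {\em weighted orthogonal Grassmannians} of Corti and Reid \cite{CoR}. In this paper we extend both halves of the theorem of \cite{KT} to all of these orbifolds. Cohomology is taken with complex coefficients, and degrees are complex degrees.

The coordinates on $Y$ are indexed by the set $\D_n$ of strict partitions with parts at most $n$. Adjoining a zero part when necessary, we regard $\l\in\D_n$ as a subset of $\{0,\ldots,n\}$ of even cardinality. Choose $u$ and $m_n\geq\cdots\geq m_1\geq|m_0|$ so that the numbers
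\[
a_\l=u+\frac12\sum_{i\notin\l}m_i-\frac12\sum_{i\in\l}m_i
\]
are positive integers. (The inequalities on the $m_i$ can always be arranged using the Weyl group.) Let $\C^*$ act on $Y$ with the weights $a_\l$, and set $\X=[Y/\C^*]$ and $\xi=c_1(\cO_\X(1))$.

For $f\in\Q$, the twisted sector $\X_f\subset\X$ is defined by the vanishing of the coordinates with $fa_\l\notin\Z$. The small orbifold quantum product \cite{ChR,AGV} makes
\[
R(\X)=\bigoplus_{f\geq 0}q^fH^*(\X_f)
\]
a graded ring, with $\deg q=2nu$. Its structure constants are all the three-point, genus zero Gromov--Witten invariants of $\X$. It has a basis of Schubert classes $\s_x$, indexed by pairs $x=(\l,d)$ with $\l\in\D_n$ and $d\in\Z_{\geq0}$. The class $\s_x$ lies in the summand with $f=d/a_\l$. We call this number the {\em level} $f(x)$ of $x$, and write $|x|$ for the degree of $\s_x$. The classes $\s_\l=\s_{(\l,0)}$ are those of the Schubert varieties of $\X$ itself. If $u=1$ and all $m_i=0$, then $R(\X)=QH^*(OG)$ and $\s_x=q^d\s_\l$.

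Let $t_0,\ldots,t_n$ be the equivariant parameters of the maximal torus of $SO_{2n+2}$, let $S$ be the tautological bundle on $OG$, and put $\t_i=c_i(S^*)/2$. Every equivariant class on $OG$ induces a class on $\X$, and there $\t_1=u\xi$ and $t_i=m_i\xi$. Let $P_{i,j}$ be the polynomial in $\t$ and $t$ which represents the equivariant Schubert class of $(i,j)$ on $OG$, a factorial $P$-function \cite{IMN}, and let $P_\l=\Pf[P_{\l_i,\l_j}]$. Define
\begin{align*}
q_0&=\t_n^2-2\t_{n-1}\t_{n+1}-\tfrac14e_n(t_0^2,\ldots,t_n^2),\\
s_i^{\pm}&=\tfrac12(\pm t_i)^n+\sum_{k=1}^n\t_k(\pm t_i)^{n-k}\mp\tfrac12\prod_{j\neq i}(-t_j).
\end{align*}
Let $\kappa$ be obtained from $P_{\rho_n}$, where $\rho_n=(n,\ldots,1)$, by changing the sign of $t_i$ for each $i\in\rho_n$. Finally, let $\Lambda$ be the ring of symmetric polynomials in $x_0,\ldots,x_n$. It contains the $\wt P$-polynomials $\wt P_i=e_i(x)/2$ and $\wt P_{i,i}=e_i(x_0^2,\ldots,x_n^2)/4$.

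\begin{thm}\label{pres}
The assignment $\wt P_i\mapsto\t_i$ defines a surjective ring homomorphism $\Lambda\to R(\X)$. With $\xi=\wt P_1/u$, its kernel is generated by the relations
\begin{gather*}
4\wt P_{i,i}=e_i(m_0^2,\ldots,m_n^2)\,\xi^{2i}\qquad(1\leq i\leq n-1),\\
2\wt P_{n+1}=m_0\cdots m_n\,(-\xi)^{n+1}.
\end{gather*}
The elements $q_0$, $s_i^\pm$ and $\kappa$, evaluated with the quantum product, are invertible in $R(\X)[q^{-1}]$, and
\begin{equation}\label{qrel}
q=q_0^{\,a_\emptyset}\,\kappa^{\delta}\prod_{i=0}^n(s_i^-)^{-\lceil m_i\rceil},
\end{equation}
where $\delta=0$ if the $m_i$ are integers, and $\delta=1$ if they lie in $\Z+\frac12$.
\end{thm}

For each $x$ we define in (\ref{Piog}) an element $\Pi_x\in R(\X)$. It is a single Pfaffian multiplied by a Laurent monomial in $q_0$ and the $s_i^\pm$, and $\Pi_{(\l,0)}=P_\l$. In \S\ref{giamsec} we define rational numbers $N_{xy}$ by means of an explicit sum over paths.

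\begin{thm}\label{giam}
{\em(a)} Every Schubert class in $R(\X)$ is given by the finite sum
\begin{equation}\label{chain}
\s_x=\sum(-1)^k\,N_{x_0x_1}\cdots N_{x_{k-1}x_k}\,\Pi_{x_k}
\end{equation}
over the sequences $x=x_0,\ldots,x_k$, $k\geq0$, of strictly increasing level such that $|x_i|\leq|x|$ for all $i$ and $|x_k|=|x|$.

\noindent
{\em(b)} If $|\l|<3n$, or $n\leq5$, or $(m_{n-1}+m_n)|\l|<2nu$, then in the quantum ring
\begin{equation}\label{pf}
\s_\l=\Pf[\s_{\l_i,\l_j}].
\end{equation}

\noindent
{\em(c)} For every $n\geq6$ and every $\l\in\D_n$ with four parts and $|\l|=3n$, there are weights for which {\em(\ref{pf})} is false.
\end{thm}

For $u=1$ and $m=0$, equation (\ref{qrel}) reads $\t_n^2=q$ and the last condition in (b) always holds. Theorems \ref{pres} and \ref{giam} then become \cite[Thm.\ 1]{KT}, over $\C$. That theorem has been extended to non-maximal isotropic Grassmannians by Buch, Kresch and Tamvakis \cite{BKT}, and to equivariant quantum cohomology by Ikeda, Mihalcea and Naruse \cite{IMN}. We use \cite{KT} and \cite{IMN} in our proof. The classical Schubert calculus of weighted flag varieties is developed in \cite{AM,ANQ}. The quantum cohomology of weighted projective spaces, which include our case $n=2$, was computed by Coates, Corti, Lee and Tseng \cite{CCLT}. Quasimap theory provides $I$-functions for many orbifold quotients \cite{CCK,We}. We know of no earlier presentation or quantum Giambelli formula for weighted Grassmannians in general.

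The main step holds in every Lie type. Let $X=G/P\subset\bP(V)$ be a homogeneous variety with $-K_X=\cO(r)$ for an integer $r\geq2$. This includes every $G/P$ with $P$ maximal, in its minimal embedding. Each positive one-parameter group $\chi$ gives a weighted form $\X_\chi$ of $X$. Its equivariant ring $R_\chi$ is an algebra over the polynomial ring $\C[\ft]$ generated by the equivariant parameters and the hyperplane class.

\begin{thm}\label{indep}
For every $\chi$ there is an isomorphism of graded $\C[\ft]$-algebras
\[
QH^*_T(X)\cong R_\chi,
\]
which is the identity modulo the terms of positive level on both sides.
\end{thm}

Thus the weights affect only which element of the ring is called $q$, which elements are the equivariant parameters, and which basis is the Schubert basis. Theorem \ref{general} gives a version with no hypothesis on $K_X$.

The proof uses the localization method of Givental \cite{Gi} and Brown \cite{Br}, in the orbifold form due to Coates, Corti, Iritani and Tseng \cite{CCIT}. Our observation is that, once the two-point functions are multiplied by suitable Gamma factors, the conditions which this method produces no longer involve the weights. This agrees with the loop space heuristics of \cite{CCLT}, and with the view, due to Teleman and Iritani (see \cite{Ir}), that the Novikov variable of a quotient is a shift operator. Formula (\ref{chain}) comes from a Birkhoff factorization, as in \cite{CG}.

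Section \ref{wfv} sets up the notation for weighted flag varieties. The localization computations are in Section \ref{loc}, and Theorem \ref{indep} is deduced from them in Section \ref{ind}. Section \ref{qsc} proves (\ref{chain}) in all types. In Section \ref{wog} we return to $OG$ and finish the proofs of Theorems \ref{pres} and \ref{giam}.

\section{Weighted flag varieties}\label{wfv}

\subsection{Basic definitions}
Let $G$ be a connected semisimple group with maximal torus $T$, and let $V$ be an irreducible representation with finite kernel. Let $X\subset\bP(V)$ be the closed orbit, and $Y\subset V\smallsetminus0$ the cone over it. Except in \S\ref{arb}, we assume that $-K_X=\cO(r)$ with $r\geq2$.

Let $\T\subset GL(V)$ be the torus generated by $T$ and the scalars, $\ft$ its Lie algebra, and $\chi_0$ the scalar cocharacter. Roots are linear forms on $\ft$ which vanish on $\chi_0$. A fixed point $w\in X^T$ is a line in $V$, of weight $\ell_w$, and the weights of $T_wX$ form a set $\Delta_w$ of pairwise non-proportional roots. The invariant curve in the direction $\a\in\Delta_w$ joins $w$ to $w'=s_\a w$, and
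\[
\ell_{w'}=\ell_w+k\a,
\]
where $k$ is its degree. If $h$ is the Weyl invariant linear form with $h(\chi_0)=1$, then
\begin{equation}\label{c1}
\sum_{\a\in\Delta_w}\a=r(h-\ell_w).
\end{equation}

A cocharacter $\chi$ of $\T$ is {\em positive} if $a_w=\ell_w(\chi)>0$ for all $w$. In this case $u=h(\chi)$, the average of the $a_w$, is positive, and $\X_\chi=[Y/_{\!\chi}\,\C^*]$ is a smooth proper Deligne--Mumford stack. Its equivariant cohomology, for a subtorus of $\T$ complementary to $\chi$, is $H^*_\T(Y)$. The ring of equivariant parameters is $A_\chi=\C[\ft/\C\chi]$. Restriction to $w$ takes values in $\C[\ker\ell_w]\cong A_\chi$.

\subsection{Twisted sectors and Schubert classes}
For $f\in\Q$, let $Y_f\subset Y$ be the fixed locus of $\chi(e^{-2\pi if})$. It is the cone over a disjoint union of flag varieties of the connected centralizer $G_f$ of this element, and it contains the line $w$ exactly when $fa_w\in\Z$. On this sector, the tangent direction $\a\in\Delta_w$ has age $\lceil f\a(\chi)\rceil-f\a(\chi)$. Set
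\[
R_\chi=\bigoplus_{f\geq0}q^fH^*_\T(Y_f),
\]
graded with the usual shift by the age and with $\deg q=ru$. We write $R_0=R_{\chi_0}=QH^*_T(X)$. Curve classes are recorded by the degree of $\cO(1)$.

An {\em index} is a pair $x=(w,d)\in X^T\times\Z$. Its {\em level} is $f(x)=d/a_w$. For $p\in\ft_{\mathbb R}$ put
\[
\deg_p(x)=rd+\sum_{\a\in\Delta_w}\lceil\a(p)\rceil.
\]
Let $f=f(x)$. By (\ref{c1}), $\deg_{f\chi}(x)$ is the degree of $q^f$ times the unit class of the component of $Y_f$ through $w$.

Fix a regular dominant $\rho\in\ft_{\mathbb R}$, and let $p_x=f\chi+\varepsilon\rho$ with $\varepsilon>0$ very small. The Schubert variety of $x$ is the closure of the orbit of $w$ under the negative Borel subgroup of $G_f$. Let $\s_x$ be $q^f$ times the class of the cone over it. Its degree is $|x|=\deg_{p_x}(x)$, and $|x|\geq ruf$. The cones over the Schubert cells stratify $Y_f$, and each has equivariant cohomology $A_\chi$. Hence the $\s_x$ form an $A_\chi$-basis of $R_\chi[q^{-1}]$.

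\subsection{Quantum cohomology}
By Riemann--Roch, a stable map with marked points in the sectors $f_i$ has degree congruent to $-\sum f_i$ modulo $\Z$. It follows that $R_\chi$ is closed under the equivariant quantum product $*$. The linear forms on $\ft$ are degree one classes in $H^*_\T(Y)$, so $R_\chi$ is a $\C[\ft]$-algebra. Setting the equivariant parameters to zero gives
\begin{equation}\label{noneq}
R(\X_\chi)=R_\chi\otimes_{\C[\ft]}\C[\xi],
\end{equation}
where a linear form $\ell$ maps to $\ell(\chi)\xi$.

Let $\{\gamma_i\}$ and $\{\gamma^i\}$ be dual bases for the orbifold Poincar\'e pairing, and let $z$ be a variable of degree one. The operator
\[
S(\gamma)=\gamma+\sum_{e>0}\sum_iq^e\Bigl\langle\gamma,\frac{\gamma^i}{z-\psi}\Bigr\rangle_e\,\gamma_i
\]
is linear over $A_\chi[z]$ and the powers of $q$, and preserves degrees. We write $S_\omega$ and $*_\omega$ for the versions with a bulk parameter $\omega$. The following identities are standard:
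\begin{gather}
\bigl(\ell(\chi)\,zq\partial_q+\ell\,\cup\bigr)S(\gamma)=S\bigl((\ell(\chi)\,zq\partial_q+\ell\,*)\gamma\bigr)\qquad(\ell\in\ft^*),\label{qde}\\
z\,\partial_{\gamma'}S_\omega(\gamma)=S_\omega(\gamma'*_\omega\gamma).\label{bigqde}
\end{gather}

\section{Localization}\label{loc}

\subsection{Overview}
We shall embed all the modules $R_\chi[q^{-1}][z]$ in one space. For $x=(w,d)$, let $H_x\subset\ft\times\C_z$ be the zero set of
\[
\ell_x=\ell_w-dz.
\]
This hyperplane does not depend on $\chi$. It projects isomorphically to $\ft/\C\chi\times\C_z$, and its points are $(t+f(x)z\chi,\,z)$ with $t\in\ker\ell_w$. For $\gamma\in R_\chi[q^{-1}][z]$, let $S(\gamma)_x$ be the restriction to $w$ of the coefficient of $q^{f(x)}$ in $S(\gamma)$. By localization, this is the expansion at $z=\infty$ of a rational function on $H_x$.

Let $\g(b)=(-z)^{-b/z}\,\Gamma(-b/z)$, for a fixed determination of $\log(-z)$. This function has no zeros, has simple poles at $b=0,z,2z,\ldots$, and satisfies
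\[
\g(b-z)=b\,\g(b),\qquad\lim_{b\to0}b\,\g(b)=-z.
\]
Define functions on $H_x$ by
\[
\Gamma_x[p]=\prod_{\a\in\Delta_w}\g\bigl(\a-\lceil\a(p)\rceil z\bigr),\qquad
\Gamma_x^\chi=\Gamma_x[f(x)\chi],\qquad
\iota_\chi(\gamma)_x=\Gamma_x^\chi\,S(\gamma)_x,
\]
and write $\iota_0=\iota_{\chi_0}$. The ratio $\Gamma_x[p]/\Gamma_x[p']$ is a rational function of degree $\deg_p(x)-\deg_{p'}(x)$.

A {\em family} is a collection $F=(F_x)$ such that each $F_x/\Gamma_x[p]$ is a rational function on $H_x$, and $F_{(w,d)}=0$ for $d\ll0$. It is {\em homogeneous of degree $e$} if each $F_x/\Gamma_x[p]$ is homogeneous of degree $e-\deg_p(x)$. Neither notion depends on $p$. The map $\iota_\chi$ is injective and preserves degrees. By (\ref{qde}),
\begin{equation}\label{linear}
\ell\cdot\iota_\chi(\gamma)=\iota_\chi\bigl((\ell(\chi)\,zq\partial_q+\ell\,*)\gamma\bigr).
\end{equation}
We describe the image of $\iota_\chi$ first away from $z=0$, and then at $z=0$.

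\subsection{Residues}
Given $x=(w,d)$, $\a\in\Delta_w$ and $j\in\Z$, put
\begin{equation}\label{nbr}
x'=(w',\,d+kj),\qquad\epsilon=\a-jz,
\end{equation}
with $w'$ and $k$ as above. Then $\ell_{x'}-\ell_x=k\epsilon$, so $\epsilon$ cuts out $H_x\cap H_{x'}$ in either hyperplane. Let $\G$ be the space of families $F$ with the following two properties on the locus $z\neq0$.
\begin{itemize}
\item[(i)] The poles of $F_x$ are simple, and lie on the hyperplanes $\epsilon=0$.
\item[(ii)] For all $x$, $\a$ and $j$, we have $\epsilon F_x+\epsilon F_{x'}=0$ on $H_x\cap H_{x'}$.
\end{itemize}
This definition does not involve $\chi$.

Now fix $\chi$, let $f$ and $f'$ be the levels of $x$ and $x'$, and put $c=f\a(\chi)-j$ and $c'=f'\a(\chi)-j$. A direct computation gives
\begin{equation}\label{cc}
f-f'=kc/a_{w'},\qquad c'=c\,a_w/a_{w'}.
\end{equation}
The function $\Gamma_x^\chi$ has a pole along $\epsilon=0$ exactly when $c\leq0$. Interchanging $x$ and $x'$ replaces $c$ by $-c'$.

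\begin{prop}\label{res}
The image of $\iota_\chi$ is contained in $\G$.
\end{prop}

\begin{proof}
We compute $S_x=S(\gamma)_x$ by virtual localization \cite{GP,LS}. The last marked point maps to $w$. If it lies on a contracted component, then $\psi$ is nilpotent and the contribution is a polynomial in $1/z$.

Otherwise it lies on a component which covers the invariant curve in some direction $\a\in\Delta_w$. The open part of this curve is the quotient by $\chi$ of a two-dimensional torus in $Y$, with coordinates of weights $\ell_w$ and $\a$. The covers which send the marked point $s=\infty$ to $w$, in the sector required for $x$, are
\[
s\longmapsto(s^d,s^j),\qquad j\in\Z,\quad c>0.
\]
Indeed, acting by $\chi(s)^{-f}$ changes this to $(1,s^{-c})$. Such a cover has degree $f-f'$, and it has $|d\a(\chi)-ja_w|=a_wc$ automorphisms. We have $\psi=-\a|_w/c$, so $1/(z-\psi)=c/\epsilon$ on $H_x$. The class inserted at the marked point restricts to $a_w$ times the Euler class of the tangent space of the sector. The sum over everything attached at $s=0$ is $S_{x'}$, evaluated at $z=\psi$.

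It follows that the poles of $S_x$ in the variable $z$, other than $z=0$, are simple and have $c>0$, and that
\begin{equation}\label{rec}
\epsilon S_x=S_{x'}/\mathsf e\quad\text{on }H_x\cap H_{x'}.
\end{equation}
Here $\mathsf e$ is the Euler class of the moving part of $H^0-H^1$ of the sheaf of sections of the tangent bundle which vanish at $s=\infty$. There are no poles independent of $z$, because the expansion of $S_x$ in $1/z$ has polynomial coefficients. This proves (i).

In $K_\T(Y)$ the tangent bundles of $\X_\chi$ and of $X$ have the same class. On our curve, this class is a sum of line bundles with weights $\beta\in\Delta_w$ at $w$ and $\beta'=s_\a\beta$ at $w'$. In the frame at $w$, the monomial $s^i$ has weight $\beta-iz$, and it vanishes at $\infty$ when $i<f\beta(\chi)$. In the frame at $w'$, the monomial $s^i$ has weight $\beta'-iz$, and it is singular at $0$ when $i<f'\beta'(\chi)$. So each $\beta\neq\a$ contributes to $\mathsf e$ the factor
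\begin{equation}\label{normal}
\g\bigl(\beta-\lceil f\beta(\chi)\rceil z\bigr)\big/\g\bigl(\beta'-\lceil f'\beta'(\chi)\rceil z\bigr),
\end{equation}
which is the ratio of the corresponding factors of $\Gamma_x^\chi$ and $\Gamma_{x'}^\chi$.

For $\beta=\a$ the weights are $iz$ with $-c<i\leq c'$. Put $b=\lceil c\rceil-1$ and $b'=\lfloor c'\rfloor$. The product of the nonzero weights is $(-z)^b\,b!\,z^{b'}b'!$. As $\epsilon\to0$, the remaining factors of $\Gamma_x^\chi$ and $\Gamma_{x'}^\chi$ satisfy
\[
\g\bigl(\epsilon-(b+1)z\bigr)\to(-z)^{b+1}b!,\qquad
\epsilon\,\g(-\epsilon+b'z)\to\frac{z}{z^{b'}b'!}.
\]
Substituting in (\ref{rec}) gives $\epsilon\Gamma_x^\chi S_x=-\epsilon\Gamma_{x'}^\chi S_{x'}$. This is (ii) for $c>0$, and by symmetry for $c<0$.

If $c=0$, then $f=f'$ and the curve lies in the sector $f$, so $S_x=S_{x'}$ on $\epsilon=0$. There the ratios (\ref{normal}) equal $1$, and the remaining factors $\g(\epsilon)$ and $\g(-\epsilon)$ have opposite residues. So (ii) holds in this case too.
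\end{proof}

\begin{lemma}\label{lead}
Let $F\in\G$ be nonzero, and let $f$ be the least level of an index with $F_x\neq0$. Then the functions $F_x/\Gamma_x^\chi$ with $f(x)=f$ are the restrictions of a unique element of $q^fH^*_\T(Y_f)[z,z^{-1}]$.
\end{lemma}

\begin{proof}
If $c>0$, then $F_{x'}=0$ by (\ref{cc}), so $F_x$ is regular along $\epsilon=0$. If $c\leq0$, a pole of $F_x$ is cancelled by that of $\Gamma_x^\chi$. Thus $F_x/\Gamma_x^\chi\in A_\chi[z,z^{-1}]$. The conditions (ii) with $c=0$ say that these functions are congruent along the invariant curves of the sector. These congruences characterize the equivariant cohomology of a flag variety \cite{GKM}.
\end{proof}

We call this element the {\em $\chi$-leading term} of $F$. For $F=\iota_\chi(\gamma)$, it is the term of lowest level in $\gamma$.

\subsection{The expansion at $z=0$}
Stirling's series, with the constant $\frac12\log(-2\pi z)$ omitted, is
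\begin{equation}\label{stirling}
\log\g(b-\theta z)\sim\frac{b-b\log b}{z}+\bigl(\theta-\tfrac12\bigr)\log b-\sum_{i\geq1}\frac{B_{i+1}(\theta)}{i(i+1)}\Bigl(\frac zb\Bigr)^i,
\end{equation}
where the $B_i$ are the Bernoulli polynomials. It is compatible with the functional equation of $\g$, and with translation of $b$ by multiples of $z$.

Let $\K_w$ be the field of meromorphic germs at a general point of $\ker\ell_w$, and let $\phi_0=\sum_{\a\in\Delta_w}(\a-\a\log\a)$. Replacing each $\g$ by its Stirling series, we attach to a family $F$ the series
\[
F_w^\chi=\sum_d\zeta^d\,F_{(w,d)}(t+dz\chi/a_w,\,z)\ \in\ e^{\phi_0/z}\,\K_w((z))((\zeta)).
\]
Call $F$ {\em exponential} if, for every $w$, we have $F_{(w,d)}=0$ for $d<0$, $F_{(w,0)}=\prod_{\a\in\Delta_w}\g(\a)$, and $z\log F_w^\chi\in\K_w[[z,\zeta]]$. Given such an $F$, call a family $F'$ {\em $F$-regular} if $F_w'^{\chi}/F_w^\chi\in\K_w[[z]]((\zeta))$ for every $w$. The values of these quotients at $z=0$ form the {\em $\chi$-symbol} of $F'$, an element of the ring $\prod_w\K_w((\zeta))$.

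\begin{lemma}\label{flow}
The properties of being exponential and of being $F$-regular do not depend on $\chi$. The symbols for two choices of $\chi$ differ by a ring automorphism of $\prod_w\K_w((\zeta))$.
\end{lemma}

\begin{proof}
Let $D=\zeta\partial_\zeta$, and let $\partial$ be the derivative along the vector $\chi'/\ell_w(\chi')-\chi/\ell_w(\chi)$, which lies in $\ker\ell_w$. Put $U_s=\exp(szD\partial)$, so that $F_w^{\chi'}=U_1F_w^\chi$. The series $\phi=z\log U_sF_w^\chi$ and $b=U_sF_w'^\chi/U_sF_w^\chi$ satisfy
\[
\partial_s\phi=zD\partial\phi+D\phi\,\partial\phi,\qquad
\partial_sb=zD\partial b+D\phi\,\partial b+\partial\phi\,Db.
\]
If they have no negative powers of $z$ at $s=0$, then neither do any of their Taylor coefficients in $s$. At $z=0$ the second equation is the flow of a derivation, so it respects products. The coefficient of $\zeta^dz^i$ in either series is $e^{sd\,\partial\phi_0}$ times a polynomial in $s$. Hence these conclusions hold at $s=1$. Interchanging $\chi$ and $\chi'$ gives the inverse automorphism.
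\end{proof}

\begin{prop}\label{local}
The family $J_\chi=\iota_\chi(1)$ is exponential, and every $\iota_\chi(\gamma)$ is $J_\chi$-regular. The map which sends $\gamma\in R_\chi[q^{-1}]$ to the $\chi$-symbol of $\iota_\chi(\gamma)$ is an injective ring homomorphism.
\end{prop}

\begin{proof}
Apply localization to $S_\omega(1)|_w$, and regard the branches attached to the vertex of the last marked point as descendant insertions at that vertex. As in \cite{Br} and \cite[Thm.\ 41]{CCIT}, this shows that $zS_\omega(1)|_w$, expanded at $z=0$ and with $z$ replaced by $-z$, lies on the Givental cone of $B\mu_{a_w}$ twisted by the inverse Euler class of $T_w\X_\chi$.

That cone is known. The untwisted theory of $B\mu_{a_w}$ is a sum of theories of a point, one for each primitive idempotent of the group algebra \cite{JK}. By Tseng's quantum Riemann--Roch theorem \cite{Ts}, and in our sign convention for $z$, the twist divides the sector with ages $\theta_\a$ by the Stirling series of $\prod_\a\g(\a-\theta_\a z)$, up to a factor common to all sectors. Let $\Gamma$ denote the operator of multiplication by these series. We conclude that
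\[
\Gamma\,S_\omega(1)|_w=\exp(\phi/z),
\]
where $\phi$ is a power series in $z$, $\omega$ and a root of $q$, with coefficients in the group algebra $\K_w[\mu_{a_w}]$.

On the sector of $x$, the operator $\Gamma$ is multiplication by the expansion of $\Gamma_x^\chi$. Identify $\zeta$ with $q^{1/a_w}$ times the group element $e^{-2\pi i/a_w}$. Then the left side at $\omega=0$ is $(J_\chi)_w^\chi$, so $J_\chi$ is exponential. By (\ref{bigqde}),
\[
\Gamma\,S_\omega(\gamma)|_w=(\partial_\gamma\phi)\,e^{\phi/z},\qquad
\partial_{\gamma*_\omega\gamma'}\phi=\partial_\gamma\phi\,\partial_{\gamma'}\phi+z\,\partial_\gamma\partial_{\gamma'}\phi.
\]
The first equation gives regularity, and the second shows that the symbol is multiplicative. If $\gamma\neq0$, its lowest term restricts nontrivially to some $w$. Up to a unit, this restriction is the lowest coefficient of the symbol at $w$, which proves injectivity.
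\end{proof}

\section{Independence of the weights}\label{ind}

\subsection{Proof of Theorem \ref{indep}}

\begin{prop}\label{Jsame}
The family $J=J_\chi$ does not depend on $\chi$.
\end{prop}

\begin{proof}
The difference $J_\chi-J_{\chi_0}$ lies in $\G$, has degree zero, and vanishes at the indices with $d\leq0$. Suppose that it is nonzero. Its $\chi_0$-leading term is $q^d\gamma$, where $d\geq1$ and $\gamma\in H^*_\T(Y)[z,z^{-1}]$ has degree $-rd\leq-2$. Hence some restriction $\gamma|_w$ has a pole of order at least two at $z=0$. On the other hand, $\gamma|_w$ is the coefficient of $\zeta^d$ in
\[
\log(J_\chi)_w^{\chi_0}-\log(J_{\chi_0})_w^{\chi_0}.
\]
By Proposition \ref{local} and Lemma \ref{flow}, this series has at most a simple pole, a contradiction.
\end{proof}

Let $M$ be the span of the homogeneous $J$-regular elements of $\G$. By Lemma \ref{flow} and Proposition \ref{Jsame}, it is independent of $\chi$.

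\begin{prop}\label{Msame}
For every positive $\chi$, the map $\iota_\chi\colon R_\chi[q^{-1}][z]\to M$ is bijective.
\end{prop}

\begin{proof}
The image lies in $M$ by Propositions \ref{res} and \ref{local}. Let $F\in M$ be homogeneous of degree $e$, with $\chi$-leading term $\gamma$ of level $f$. Each nonzero $\gamma|_w$ is the lowest coefficient of $F_w^\chi/J_w^\chi$, up to a unit of $\K_w[[z]]$. So $\gamma$ is a polynomial in $z$, and in particular $ruf\leq e$. The family $F-\iota_\chi(\gamma)$ lies in $M$ and is supported in higher levels. The levels form a discrete set, so repeating this step reaches zero after finitely many steps.
\end{proof}

Reducing modulo $z$, we identify each $R_\chi[q^{-1}]$ with $M/zM$. The identification is $\C[\ft]$-linear by (\ref{linear}). By Proposition \ref{local}, the product of $R_\chi[q^{-1}]$ is the one for which the $\chi$-symbol is a ring embedding. By Lemma \ref{flow}, this product is the same for all $\chi$.

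The conditions $f(x)\geq0$ and $f(x)>0$ mean $d\geq0$ and $d>0$. So the subrings $R_\chi$ correspond to each other, as do their ideals of terms of positive level. Since $\Gamma^\chi_{(w,0)}$ is independent of $\chi$, the induced map of the quotient $H^*_\T(Y)$ is the identity. This proves Theorem \ref{indep}. \qed

\medskip
From now on we identify $R_\chi$ with $R_0$. The ideal of terms of positive level is generated by the Novikov variable of $X$, which has degree $r$. So the identification is the identity on the classes in $H^*_\T(Y)$ of degree less than $r$.

\subsection{The Novikov variable}\label{nov}
A cocharacter $\nu$ of $\T$ acts on families by
\[
(\bS^\nu F)_{(w,\,d+\ell_w(\nu))}(t,z)=F_{(w,d)}(t-z\nu,\,z).
\]
The definitions give $\bS^\chi\iota_\chi(\gamma)=\iota_\chi(q\gamma)$ for positive $\chi$. The positive cocharacters generate the cocharacter lattice. Hence every $\bS^\nu$ preserves $M$, and acts on $M/zM=R_0[q^{-1}]$ as multiplication by a unit $q_\nu$. We have $q_{\nu+\nu'}=q_\nu q_{\nu'}$, and $q_\chi$ is the Novikov variable of $\X_\chi$.

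\subsection{Arbitrary embeddings}\label{arb}
In this subsection only, we drop the hypothesis on $K_X$. The orbifold $\X_\chi$ need not be Fano, and we use the completion $\widehat R_\chi=\prod_{f\geq0}q^fH^*_\T(Y_f)$.

\begin{thm}\label{general}
For every weighted flag variety $\X_\chi$ there are an element $\omega\in\widehat R_\chi$, with all terms of positive level, and an isomorphism of $A_\chi$-algebras $(\widehat R_0,*)\cong(\widehat R_\chi,*_\omega)$.
\end{thm}

\begin{proof}
The proofs in Section \ref{loc} do not use the grading, and they apply equally to the map $\iota_{\chi,\omega}$ formed with $S_\omega$. We solve $J_{\chi_0}=\iota_{\chi,\omega}(\Upsilon)$ level by level, starting from $\omega=0$ and $\Upsilon=1$. Both sides are exponential elements of $\G$. As in Proposition \ref{Jsame}, the $\chi$-leading term of their difference therefore has the form $\gamma/z+\gamma'$, with $\gamma$ free of $z$ and $\gamma'$ polynomial in $z$. Adding $\gamma$ to $\omega$ and $\gamma'$ to $\Upsilon$ removes it.

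For the limiting $\omega$, the subtraction argument of Proposition \ref{Msame} converges level by level. It shows that the completed images of $\iota_0$ and $\iota_{\chi,\omega}$ both consist of the $J_{\chi_0}$-regular elements of $\G$ supported on $d\geq0$. Modulo $z$ we obtain an $A_\chi$-linear bijection $\Psi\colon\widehat R_0\to\widehat R_\chi$, and $\Psi(1)=\Upsilon|_{z=0}$ is invertible. Comparing symbols shows that $\gamma\mapsto\Psi(\gamma)*_\omega\Psi(1)^{-1}$ is multiplicative.
\end{proof}

\section{Quantum Schubert calculus}\label{qsc}

\subsection{Sums over paths}
Call $p\in\ft_{\mathbb R}$ {\em regular} if no root takes an integer value on it. For such $p$, draw an arrow $x\to x'$ of multiplicity $k$ whenever $x'$ is given by (\ref{nbr}) with $j=\lceil\a(p)\rceil$, and $\deg_p(x')=\deg_p(x)+1$. Define a family $\Sigma_x^p$ by
\begin{equation}\label{paths}
(\Sigma_x^p)_y=\Gamma_y[p]\sum_{x=x_0\to\cdots\to x_l=y}\ \prod_{i=0}^{l-1}\frac{k_i}{\ell_{x_i}},
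\end{equation}
where $k_i$ is the multiplicity of $x_i\to x_{i+1}$. By (\ref{c1}), this construction commutes with translations:
\begin{equation}\label{cov}
\bS^\nu\,\Sigma_{(w,d)}^p=\Sigma_{(w,\,d+\ell_w(\nu))}^{p+\nu}.
\end{equation}
Call $p$ {\em small} if it is regular and $|\a(p)|<1$ for all roots $\a$. In this case, let $\s_w^p\in H^*_T(X)$ be the Schubert class of $w$ for the Borel subgroup whose roots are negative on $p$.

\begin{prop}\label{Sigma}
If $p$ is small, then $\Sigma_{(w,d)}^p=\iota_0(q^d\s_w^p)$. For every regular $p$ and every $x$, the family $\Sigma_x^p$ lies in $M$.
\end{prop}

\begin{proof}
Let $p$ be small. In our notation, the equivariant quantum Chevalley formula \cite{Mi} states that
\[
\ell_w*q^d\s_w^p=\sum_{(w,d)\to(w',d')}k\,q^{d'}\s_{w'}^p.
\]
The arrows with $j=0$ give the classical terms, and those with $j=1$ give the quantum terms. By (\ref{linear}), the families $F^x=\iota_0(q^d\s_w^p)$ satisfy $\ell_xF^x=\sum_{x\to x'}kF^{x'}$.

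The form $\ell_x$ is nonzero on $H_y$ for $y\neq x$. The component $(F^x)_y$ vanishes when the second entry of $x$ exceeds that of $y$. Finally $(F^x)_x=\Gamma_x[p]$, because $\s_w^p|_w$ is the product of the $\a\in\Delta_w$ with $\a(p)>0$. Iterating the relation therefore gives (\ref{paths}). Every regular point is a lattice translate of a small one, so the second assertion follows from (\ref{cov}).
\end{proof}

The following corollary is the familiar formula for Seidel elements (compare \cite{CMP}).

\begin{cor}\label{seidel}
Let $\nu$ be a cocharacter with $|\a(\nu)|\leq1$ for all roots, and with $\min_w\ell_w(\nu)=0$. Then $q_\nu$ is the equivariant class of $Z_\nu=X\cap\bP(V^\nu)$.
\end{cor}

\begin{proof}
Take a general $p$ near $-\nu/2$. Both $p$ and $p+\nu$ are small. Let $w$ maximize $\ell_w(p)$. Then $\ell_w(\nu)=0$ and $\s_w^p=1$, so $\bS^\nu J=\iota_0(\s_w^{p+\nu})$ by (\ref{cov}). The Schubert cell of $w$ for $p+\nu$ has as tangent weights the $\a\in\Delta_w$ with $\a(\nu)=0$, and it is dense in $Z_\nu$.
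\end{proof}

\subsection{The Giambelli formula}\label{giamsec}
Fix $\chi$ and an index $x=(w,d)$, and write $\Sigma_x=\Sigma_x^{p_x}$. Choose a cocharacter $\nu$ such that $p_x-\nu$ is small. Adding a multiple of $\chi_0$, we may assume that $\ell_w(\nu)=d$. By (\ref{cov}) and Proposition \ref{Sigma}, the image of $\Sigma_x$ in $M/zM$ is
\begin{equation}\label{Pi}
\Pi_x=q_\nu*\s_w^{\,p_x-\nu}.
\end{equation}
Say that $y$ is {\em reachable} from $x$ if there is a path from $x$ to $y$ for the arrows defined by $p_x$.

\begin{lemma}\label{triang}
The $\chi$-leading term of $\Sigma_x$ is $\s_x$.
\end{lemma}

\begin{proof}
Let $f=f(x)$. Consider the function $(w,d)\mapsto d-fa_w$ on all indices. It vanishes at $x$, and along an arrow it changes by $k(\lceil\a(p_x)\rceil-f\a(\chi))$. This change is nonnegative, and is zero only when $\a$ is a negative root of $G_f$. So the reachable indices have level at least $f$, and those of level $f$ lie in the Schubert variety of $x$.

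The quotient $\Gamma_x[p_x]/\Gamma_x^\chi$ is the product of the restrictions to $w$ of the positive roots of $G_f$ in $\Delta_w$. This is the restriction of $\s_x$. Hence the leading term differs from $\s_x$ by an $A_\chi[z]$-linear combination of the classes of smaller Schubert varieties. These have degree greater than $|x|$, so the difference is zero.
\end{proof}

Put $\widehat\Pi_x=\iota_\chi^{-1}(\Sigma_x)$, so that $\widehat\Pi_x|_{z=0}=\Pi_x$. The fixed point restrictions of $S(\widehat\Pi_x)$ are the rational functions $(\Sigma_x)_y/\Gamma_y^\chi$, which are given explicitly by (\ref{paths}). They determine the expansion
\[
S(\widehat\Pi_x)=\sum_y\widehat N_{xy}\,\s_y,\qquad\widehat N_{xy}\in A_\chi((z^{-1})).
\]
When the equivariant parameters are set to zero, $\widehat N_{xy}$ becomes $N_{xy}\,z^{|x|-|y|}$ for a rational number $N_{xy}$. By Lemma \ref{triang}, $N_{xy}=\delta_{xy}$ unless $f(y)>f(x)$.

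\begin{thm}\label{giamall}
Formula {\em(\ref{chain})} holds in $R(\X_\chi)$. If $f(y)>f(x)$ and $N_{xy}\neq0$, then either $y$ is reachable from $x$, or some reachable index of the same level has degree less than $|y|$. In particular, $\s_x=\Pi_x$ if all reachable indices of higher level have degree greater than $|x|$.
\end{thm}

\begin{proof}
Set the equivariant parameters to zero. Let $I$ be the finite set of indices $y$ with $f(y)\geq f(x)$ and $|y|\leq|x|$. By Lemma \ref{triang} and homogeneity, there are constants $b_y$ with
\[
\s_x=\sum_{y\in I}b_y\,z^{|x|-|y|}\,\widehat\Pi_y.
\]
Apply $S$, and use $S(\s_x)=\s_x+O(1/z)$. The terms with nonnegative powers of $z$ give $\sum_yb_yN_{yy'}=\delta_{xy'}$ for all $y'\in I$. So $(b_y)$ is a row of the inverse of the unitriangular matrix $(N_{yy'})_{y,y'\in I}$. Expanding this inverse as a geometric series and setting $z=0$ gives (\ref{chain}).

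Now suppose that $\widehat N_{xy}\neq0$. Among the indices $y'$ of the same level with $\widehat N_{xy'}\neq0$ whose Schubert variety contains that of $y$, choose one for which this variety is maximal. Then $S(\widehat\Pi_x)_{y'}\neq0$, so $y'$ is reachable. Either $y'=y$ or $|y'|<|y|$.
\end{proof}

\section{Weighted orthogonal Grassmannians}\label{wog}

\subsection{The presentation}
Let $X=OG$, so that $r=2n$. Choose a hyperbolic basis $e_i^\pm$ of $\C^{2n+2}$, with weights $\pm t_i$. The fixed point $w\in\D_n$ is spanned by the vectors $e_i^{w_i}$, where $w_i=-1$ for $i\in w$ and $w_i=1$ otherwise. We have
\[
\ell_w=h+\tfrac12\sum_iw_it_i,\qquad\Delta_w=\{-w_it_i-w_jt_j\mid i<j\},\qquad h=\t_1.
\]
The cocharacter $\chi$ is given by $h(\chi)=u$ and $t_i(\chi)=m_i$. We take $t_i(\rho)=i+1$.

The ring $H^*_T(OG)$ is the quotient of $\Lambda[t]$ by the relations
\[
4\wt P_{i,i}=e_i(t_0^2,\ldots,t_n^2)\quad(1\leq i\leq n),\qquad2\wt P_{n+1}=\prod_i(-t_i).
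\]
For reasons of degree, only the relation with $i=n$ changes in the quantum ring, and it changes by a constant multiple of the Novikov variable. The relation $\t_n^2=q$ of \cite{KT} determines the constant, and shows that the Novikov variable of $OG$ is $q_0$. The deformed relations generate all relations, by the argument of \cite{ST}. Eliminating the Novikov variable, we find that $R_0$ is the quotient of $\Lambda[t]$ by the other $n$ relations. The $\t_i$ have degree less than $2n$, so they are preserved by the isomorphism of Theorem \ref{indep}. The presentation in Theorem \ref{pres} now follows from (\ref{noneq}).

We also use the equivariant quantum Giambelli formula of \cite{IMN}: for every $\l\in\D_n$, the Pfaffian $P_\l$, evaluated in $QH^*_T(OG)$, is the Schubert class of $\l$. Applying a Weyl group element, we see that $\kappa$ is the class of the fixed point $\emptyset$.

Let $\nu_i^\pm$ be the cocharacter with $h=\frac12$, $t_i=\pm1$, and $t_j=0$ for $j\neq i$. Then $Z_{\nu_i^\pm}$ is the locus of subspaces which contain $e_i^\mp$. In terms of the Chern roots $x_j$ of $S^*$, we have
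\[
s_i^\pm=\frac{1}{\pm2t_i}\prod_j(x_j\pm t_i).
\]
At $w$ we have $x_j=-w_jt_j$. So $s_i^\pm$ vanishes at the fixed points outside $Z_{\nu_i^\pm}$, and equals the product of the normal weights at those inside. By Corollary \ref{seidel}, $q_{\nu_i^\pm}=s_i^\pm$. Likewise $q_{\nu^*}=\kappa$ for the cocharacter $\nu^*$ with $\ell_\emptyset=0$ and all $t_i=-\frac12$. Evaluating $\ell_\emptyset$ and the $t_i$ on both sides shows that
\[
\chi=a_\emptyset\chi_0+\delta\nu^*-\sum_i\lceil m_i\rceil\,\nu_i^-.
\]
By \S\ref{nov}, this gives (\ref{qrel}) and completes the proof of Theorem \ref{pres}.

\subsection{Pfaffians for the twisted sectors}
Let $x=(w,d)$, and let $b_i$ be the integer nearest to $t_i(p_x)$. The cocharacter $\nu=d\chi_0-\sum_iw_ib_i\,\nu_i^{-w_i}$ satisfies $\ell_w(\nu)=d$ and $t_i(\nu)=b_i$, so $p_x-\nu$ is small. Let $v$ be the Weyl group element for which $v^{-1}(p_x-\nu)$ is dominant. Then (\ref{Pi}) becomes
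\begin{equation}\label{Piog}
\Pi_x=q_0^{\,d}\,\prod_{i=0}^n\bigl(s_i^{-w_i}\bigr)^{-w_ib_i}\cdot v\bigl(P_{v^{-1}w}\bigr),
\end{equation}
where $v$ acts on the variables $t_i$ before they are specialized. Theorem \ref{giam}(a) is now a special case of Theorem \ref{giamall}.

\subsection{The range of the Pfaffian formula}
We prove Theorem \ref{giam}(b). Classes of degree less than $2n$ need no correction. Hence $P_{i,j}=\s_{i,j}$, and (\ref{pf}) says that $\s_x=\Pi_x$ for $x=(\l,0)$. The same remark disposes of $n=2$, so let $n\geq3$.

The arrows for $p_x$ either add a box to a partition, or remove the two parts $n$ and $n-1$ and increase $d$ by one. Let $y=(w,d)$ be reachable, with $d\geq1$ and level $f$. Writing $|w|$ for the size of the partition $w$, we have $2nd+|w|>|\l|$. The set $\Delta_w$ contains $|w|$ positive roots, and $\chi$ is dominant. Therefore
\begin{equation}\label{loss}
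|y|\geq2nd+|w|-L,\qquad L=\sum_{\a\in\Delta_w,\ \a<0}\lfloor-f\a(\chi)\rfloor.
\end{equation}
By Theorem \ref{giamall} it suffices to show that $|y|>|\l|$. This is clear if $L=0$. If $L>0$, then $f(m_{n-1}+m_n)\geq1$, and so
\[
|y|\geq2nuf\geq2nu/(m_{n-1}+m_n).
\]
This settles the third case of (b).

For the other two cases, identify $\Delta_w$ with the edge set of the complete graph on $\{0,\ldots,n\}$. Adding to $\ell_w$ the roots in a matching gives another form $\ell_{w''}$, which is positive on $\chi$. Since $fa_w=d$, the edges of a matching contribute at most $d-1$ to $L$.
\begin{itemize}
\item If $d=1$, then $L=0$.
\item If $d=2$, then the contributing edges contribute $1$ each and meet pairwise. They form a star or a triangle, so $L\leq n$ and $|y|\geq3n+|w|$.
\item If $d\geq3$, then $L\leq(n+1)(d-1)$, because the graph is a union of $n+1$ matchings. Hence $|y|\geq(n-1)d+n+1\geq4n-2>3n$.
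\end{itemize}
This proves (\ref{pf}) for $|\l|<3n$. It also shows that, when $|\l|=3n$, the only reachable index of positive level which can have degree at most $|\l|$ is $(\emptyset,2)$. That index is reachable exactly when $\l$ has at most four nonzero parts. For $n\leq5$, the only partition with $|\l|\geq3n$ is $(5,4,3,2,1)$, which has size $3n$ and five parts. This completes the proof of (b).

\subsection{Sharpness}
Let $\l$ be as in Theorem \ref{giam}(c). Choose integers $a>2b>0$ and take $\chi=a\nu_n^++b\nu_n^-$. Then $a_w=b$ if $n\in w$, and $a_w=a$ otherwise. Put $x=(\l,0)$, $y=(\emptyset,2)$, $f=2/a$ and $\vartheta=2b/a$, so that $0<\vartheta<1$.

The $n$ roots in $\Delta_\emptyset$ which involve $t_n$ satisfy $f\a(\chi)=\vartheta-2$, and the others vanish on $\chi$. Hence $|y|=3n$, and $\s_y$ is $q^f$ times the unit class of a component of its sector. By Theorem \ref{giamall} and the previous subsection, we have nonequivariantly
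\[
S(\widehat\Pi_x)=\s_x+N_{xy}\,\s_y+O(1/z).
\]
Since $S=1+O(1/z)$ and $\widehat\Pi_x$ is a polynomial in $z$, it follows that
\[
\Pf[\s_{\l_i,\l_j}]=\Pi_x=\s_\l+N_{xy}\,\s_y.
\]

Among the Schubert classes of level $f$, only $\s_y$ is nonzero at the fixed point $\emptyset$. So $N_{xy}$ is the value of $(\Sigma_x)_y/\Gamma_y^\chi$ at the point $(f\chi,1)$. By (\ref{paths}),
\begin{equation}\label{const}
N_{xy}=(\vartheta-1)^n\sum_{x=x_0\to\cdots\to x_n=y}\ \prod_{i=0}^{n-1}\frac{1}{\ell_{x_i}(f\chi,1)}.
\end{equation}
Each denominator is $2$ or $\vartheta$ for an index with $d=0$, and $1$ or $\vartheta-1$ for an index with $d=1$. The second value occurs when the partition has a part equal to $n$. The sum is nonempty, so (\ref{const}) is a rational function of $\vartheta$ which is positive for $\vartheta>1$. It therefore has finitely many zeros, and (\ref{pf}) fails for all but finitely many ratios $a/b>2$. This proves Theorem \ref{giam}(c).

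\medskip
\noindent
{\bf Example.} Let $n=6$ and $\l=(6,5,4,3)$. There are two paths in (\ref{const}). With $d=1$, they pass through $(4,3)$, then $(5,3)$, then one of $(5,4)$ and $(6,3)$, and then $(6,4)$ and $(6,5)$. Thus
\[
N_{xy}=(\vartheta-1)^6\cdot\frac1\vartheta\Bigl(1+\frac1{\vartheta-1}\Bigr)\frac1{(\vartheta-1)^2}=(\vartheta-1)^3.
\]
For the weighted spinor variety in $\bP(1^{32},3^{32})$ with $(a,b)=(3,1)$, we obtain
\[
\s_{6,5}*\s_{4,3}-\s_{6,4}*\s_{5,3}+\s_{6,3}*\s_{5,4}=\s_{6,5,4,3}-\tfrac1{27}\,q^{2/3}\,\mathbf 1_{2/3},
\]
where $\mathbf 1_{2/3}$ is the unit class of the sector $\X_{2/3}$.

\end{document}
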